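\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[top=25mm, bottom=25mm, left=28mm, right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\ex{\mathrm{ex}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\e{\varepsilon}

\title{On the Tur\'an number of blow-ups of cycles and theta graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F[r]$ be the $r$-blowup of a graph $F$, and let $\theta_{k,t}$ be the theta graph with $t$ paths of length $k$. A conjecture of Grzesik, Janzer and Nagy predicts that $\ex(n,\theta_{k,t}[r])=O(n^{2-\frac1r+\frac1{rk}})$. Janzer, Methuku and Nagy confirmed this for $k=3$ and $r=2$.

We prove that $\ex(n,\theta_{k,t}[r])=O(n^{2-\frac1r+\frac{12\ln k}{rk}})$ for all $k,t\geq 2$ and all $r\geq k/\ln k$. For large $t$, the last term of the exponent is optimal up to the factor $12\ln k$. We also prove that $\ex(n,C_6[r])=O(n^{2-\frac{4}{7r}})$ for every $r$.
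\end{abstract}

\section{Introduction}

For a graph $H$, the Tur\'an number $\ex(n,H)$ is the largest number of edges that an $n$-vertex graph can have without containing $H$. Its order of magnitude is unknown for most bipartite graphs. Among the exceptions are the theta graphs $\theta_{k,t}$ with $t$ large, where $\theta_{k,t}$ consists of two vertices joined by $t$ internally disjoint paths with $k$ edges each. Faudree and Simonovits \cite{FS83} showed that $\ex(n,\theta_{k,t})=O(n^{1+1/k})$ for all $t$, extending the theorem of Bondy and Simonovits \cite{BS74} on the cycle $C_{2k}=\theta_{k,2}$.

We are interested in how these bounds behave under blow-ups. The $r$-blowup $F[r]$ of a graph $F$ has a class of $r$ vertices for each vertex of $F$, and two vertices of $F[r]$ are adjacent when their classes correspond to adjacent vertices of $F$. Grzesik, Janzer and Nagy \cite{GJN19} proposed the following, and proved it for trees.

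\begin{conjecture}[Grzesik--Janzer--Nagy \cite{GJN19}] \label{con:general}
If $0\leq \alpha\leq 1$ and $\ex(n,F)=O(n^{2-\alpha})$, then $\ex(n,F[r])=O(n^{2-\alpha/r})$ for every positive integer $r$.
\end{conjecture}

For even cycles and theta graphs, the prediction is this.

\begin{conjecture} \label{con:theta}
For all $k,t,r\geq 2$,
$$\ex(n,\theta_{k,t}[r])=O\big(n^{2-\frac1r+\frac1{rk}}\big).$$
\end{conjecture}

The case $k=2$ concerns complete bipartite graphs and is classical. Janzer, Methuku and Nagy \cite{JMN20} proved that $\ex(n,\theta_{3,t}[2])=O(n^{5/3})$, which is the case $k=3$, $r=2$. As far as we know, no other case has been settled.

To compare the general bounds, write them in the form $O(n^{2-\frac{1-\gamma}{r}})$, so that the conjecture asks for $\gamma=1/k$. For $C_{2k}[r]$, a theorem of F\"uredi \cite{Fu91} (see also \cite{AKS03}) gives $\gamma=1/2$, and Sudakov and Tomon \cite{ST20} turned the $O$ in this bound into $o$ for $k\geq 3$. Janzer \cite{Jan20} obtained $\gamma=\frac{r}{k+r-1}$, up to a polylogarithmic factor in the bound. When $r\geq k-1$, none of these results goes below $\gamma=1/2$, however long the cycle is.

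Our main result gives $\gamma=\frac{1}{r+1}+\frac{11\ln k}{k}$ for all theta graphs.

\begin{theorem} \label{thm:main}
For all $k,t,r\geq 2$,
$$\ex(n,\theta_{k,t}[r])=O\Big(n^{2-\frac{1}{r+1}\left(1-\frac{11\ln k}{k}\right)}\Big).$$
\end{theorem}

This improves all the bounds above when $k$ is large and $r\geq 2\sqrt k$. It says nothing for small $k$. For $k=3$, the path length considered in \cite{JMN20}, we use a different argument.

\begin{theorem} \label{thm:hexagon}
For all $t,r\geq 2$,
$$\ex(n,\theta_{3,t}[r])=O\Big(n^{2-\frac{2}{4r-\lceil r/t\rceil}}\Big).$$
In particular, $\ex(n,C_6[r])=O(n^{2-\frac{4}{7r}})$.
\end{theorem}

For the hexagon we thus have $\gamma=3/7$, between F\"uredi's $1/2$ and the conjectured $1/3$. This improves the bounds above for every $r\geq 3$. For instance, $\ex(n,C_6[3])=O(n^{9/5})$. For $r=2$ the result of \cite{JMN20} is stronger.

To see how close Theorem \ref{thm:main} is to the truth, we use a construction of Bukh and Conlon. Let $F$ be a bipartite graph in which some independent set of vertices has been declared to be the set of roots. For a non-empty set $S$ of non-roots, let $e_S$ count the edges meeting $S$. Let $\rho(F)$ be the value of $e_S/|S|$ when $S$ consists of all non-roots, and call $F$ \emph{balanced} if $e_S/|S|\geq\rho(F)$ for every $S$. Let $t\ast F$ consist of $t$ copies of $F$ which share their roots and are otherwise disjoint.

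\begin{theorem}[Bukh--Conlon \cite{BC18}; see {\cite[Lemma 2.3]{KKL18}}] \label{thm:BC}
If $F$ is balanced and $\rho(F)\geq 1$, then $\ex(n,t\ast F)=\Omega(n^{2-1/\rho(F)})$ for all sufficiently large $t$.
\end{theorem}

Let $P_k$ be the path with $k$ edges, and take $F=P_k[r]$, rooted at its two end classes. Then $t\ast F=\theta_{k,t}[r]$ and $\rho(F)=\frac{kr}{k-1}$. If $S$ has $s_i$ vertices in the $i$th class, so that $s_0=s_k=0$, then
$$e_S\geq r\sum_{i=0}^{k-1}\max(s_i,s_{i+1})\geq r\big(|S|+\max_i s_i\big)\geq \frac{kr}{k-1}|S|.$$
Hence $F$ is balanced. Theorems \ref{thm:main} and \ref{thm:BC} now determine the last term of the exponent up to a logarithmic factor.

\begin{corollary}
Let $k\geq 2$ and $r\geq k/\ln k$. Then for every $t\geq 2$,
$$\ex(n,\theta_{k,t}[r])=O\big(n^{2-\frac1r+\frac{12\ln k}{rk}}\big),$$
while $\ex(n,\theta_{k,t}[r])=\Omega(n^{2-\frac1r+\frac{1}{rk}})$ if $t$ is large enough in terms of $k$ and $r$.
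\end{corollary}

\subsection{Outline of the proofs}

At the densities we consider, it is easy to find many copies of $P_k[r]$ with the same end classes. The difficulty, as in \cite{JMN20}, is that all of them might pass through a few common vertices. We do not try to exclude this. Instead we work with blown-up paths whose classes have more than $r$ vertices, and show that the common vertices are too few to use up the spare ones.

For Theorem \ref{thm:main} we construct a random walk $A_0,A_1,\dots,A_k$ on $q$-tuples of vertices, where $q$ is at least $r$ but not much larger, and consecutive tuples are completely joined. If the host graph is $\theta_{k,t}[r]$-free, then $A_0$ and $A_k$ determine a set of bounded size which contains more than $q-r$ inner vertices of the walk. Each vertex is hard to guess from a neighbouring tuple, so the ends can only locate these vertices if a fair amount of information travels along half of the walk.

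We choose the walk so that it forgets information too quickly for this. At every second step it first produces a tuple of $R>q$ vertices and then discards $R-q$ of them. By dependent random choice, we can arrange that these $R$ vertices are exactly independent. Discarding some of them then multiplies the information about the starting point by at most $q/R$. Over $k/2$ steps, this decay is sufficient already when $R/q=1+\Theta(\frac{\ln k}{k})$.

For Theorem \ref{thm:hexagon} we count blown-up paths of length three with wide inner classes, and find a sunflower among those with the same ends. A lemma from \cite{JMN20} shows that its kernel has fewer than $r$ vertices in each class. We then share the kernel out among $t$ of the paths.

Several of our tools come from earlier work. Random walks on $r$-sets were used to embed blow-ups of trees in \cite{GJN19}, and dependent random choice is surveyed in \cite{FS11}. The inequality behind the decay is a form of Han's inequality \cite{Han78}. The telescoping sum in Subsection \ref{subsec:finish} is familiar from the entropy theory of random walks on groups \cite{KV83}. Liu and Dai \cite{LD26} also treat degenerate embeddings in terms of predicting inner vertices from the roots, in the setting of rooted trees.

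\section{The proof of Theorem \ref{thm:main}} \label{sec:main}

\textbf{Notation.} For a set or tuple $A$ of vertices, $N(A)$ is the set of common neighbours of its members and $d(A)=|N(A)|$. We write $[q]=\{1,\dots,q\}$. For a tuple $Y$, we write $Y_J$ for its restriction to the coordinates in $J$, and $Y_{-j}$ for the tuple with the $j$th coordinate deleted. Asymptotic notation refers to $n\to\infty$ with all other parameters fixed, and ``with high probability'' means with probability $1-o(1)$.

All random variables take finitely many values. We denote entropy by $H$ and mutual information by $I$, both with natural logarithms. We use their basic properties, such as the chain rule and the data processing inequality, as in \cite[Chapter 2]{CT06}. For random variables $A$ and $B$, let $\pi(A\mid B)$ be the random variable which equals $\PP(A=a\mid B=b)$ on the event $\{A=a,B=b\}$. Thus $H(A\mid B)=\EE[-\ln\pi(A\mid B)]$.

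\bigskip

We shall prove the following more flexible statement.

\begin{theorem} \label{thm:reduced}
Let $k,t\geq 2$ and $1\leq r\leq q<R$ be integers, and let $0<\alpha<1$ satisfy
\begin{equation}
2q\,(q/R)^{\lfloor k/4\rfloor}<\alpha(q-r+1). \label{eqn:condition}
\end{equation}
If $n$ is sufficiently large, then every $n$-vertex graph with at least $n^{2-\frac{1-\alpha}{R}}$ edges contains $\theta_{k,t}[r]$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound is trivial if $11\ln k\geq k$, so we may assume that $k\geq 41$. Set
$$\alpha=\frac1k,\qquad \delta=\frac{10\ln k}{k},\qquad q=r+\lfloor r/k\rfloor,\qquad R=\lceil qe^{\delta}\rceil.$$
We have $\delta\lfloor k/4\rfloor\geq \frac52(1-\frac3k)\ln k\geq 2.3\ln k$ and $k^{0.3}\geq 3$. Since $q\leq 3r/2$ and $q-r+1>r/k$,
$$2q\,(q/R)^{\lfloor k/4\rfloor}\leq \frac{2q}{3k^2}\leq \frac{r}{k^2}<\alpha(q-r+1).$$
So Theorem \ref{thm:reduced} applies. Finally, $R\leq (r+1)(1+\frac1k)e^\delta$, which gives
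$$\frac{1-\alpha}{R}\geq \frac{1-2/k-\delta}{r+1}\geq \frac{1}{r+1}\Big(1-\frac{11\ln k}{k}\Big),$$
as required.
\end{proof}

For the rest of the section, fix $k,t,r,q,R$ and $\alpha$ as in Theorem \ref{thm:reduced}. Fix also $0<\beta<\alpha$ so close to $\alpha$ that
\begin{equation}
2q\,(q/R)^{\lfloor k/4\rfloor}<\beta(q-r+1). \label{eqn:beta}
\end{equation}
Let $G$ be a graph on a set $V$ of $n$ vertices with at least $n^{2-\frac{1-\alpha}{R}}$ edges. Let $pn$ be its average degree, so that $np^R\geq n^\alpha$, and put $L=\ln n$.

\subsection{Choosing a random complete bipartite subgraph}

We begin with a form of dependent random choice. Besides the usual conclusion that most $R$-tuples have many common neighbours, we need that no single vertex of the tuple shrinks the common neighbourhood by much more than the factor $p$.

\begin{lemma} \label{lemma:drc}
There is a vertex $v$ such that $U=N(v)$ has size at least $pn/L$, and a uniformly random $X^+\in U^R$ satisfies, with high probability,
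\begin{equation}
d(X^+)\geq \frac{np^R}{L}\qquad\text{and}\qquad d(X^+)\geq \frac pL\, d(X^+_{-j})\quad\text{for all }j\in[R]. \label{eqn:drc}
\end{equation}
\end{lemma}

\begin{proof}
Consider the pairs $(v,x)$ with $v\in V$ and $x\in N(v)^R$. Their number is $T=\sum_v d(v)^R\geq n(pn)^R$, and each $x\in V^R$ occurs in exactly $d(x)$ of them.

At most $n(pn/L)^R\leq T/L$ pairs have $d(v)<pn/L$. At most $n^R\cdot np^R/L\leq T/L$ pairs have $d(x)<np^R/L$. For a fixed $j$, the number of pairs with $d(x)<\frac pL d(x_{-j})$ is at most
$$\frac pL\sum_{x\in V^R}d(x_{-j})=\frac{pn}{L}\sum_{v}d(v)^{R-1}\leq \frac TL,$$
where the last step is Chebyshev's sum inequality. So at most a proportion $(R+2)/L$ of all pairs have one of these defects. Hence the same holds among the pairs with some fixed non-isolated vertex $v$. As $(R+2)/L=o(1)$, this vertex has the required properties.
\end{proof}

Fix such a set $U$. Let $X^+=(x_1,\dots,x_R)$ be uniform in $U^R$. Given $X^+$, let $Z$ be uniform in $N(X^+)^q$, which is non-empty because $v\in N(X^+)$. Let $X=(x_1,\dots,x_q)$. Every vertex of $X$ is adjacent to every vertex of $Z$, and the law of $(X^+,Z)$ is unchanged by permuting the coordinates of $X^+$.

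For random tuples $Y,Y'\in V^q$, we say that $Y'$ is \emph{spread over} $Y$ if, with high probability,
\begin{equation}
\pi(Y'_J\mid Y)\leq n^{-\beta|J|}\qquad\text{for all }J\subset[q]. \label{eqn:spread}
\end{equation}

\begin{lemma} \label{lemma:spread}
Each of $X$ and $Z$ is spread over the other. With high probability, neither of them has a repeated vertex.
\end{lemma}

\begin{proof}
The second statement holds because $|U|\geq n^\alpha/L$ and, with high probability, $d(X^+)\geq n^\alpha/L$.

For any random variables $A,B,C$, we have
$$\EE\left[\frac{\pi(A\mid B)}{\pi(A\mid B,C)}\right]\leq \sum_{b,c}\PP(B=b,C=c)\sum_a\PP(A=a\mid B=b)=1.$$
By Markov's inequality, therefore,
\begin{equation}
\pi(A\mid B)\leq L\,\pi(A\mid B,C)\qquad\text{with high probability.} \label{eqn:conditioning}
\end{equation}
We shall use this a bounded number of times.

Fix a non-empty $J\subset [q]$. By (\ref{eqn:conditioning}) and (\ref{eqn:drc}), with high probability
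$$\pi(Z_J\mid X)\leq L\,\pi(Z_J\mid X^+)=L\,d(X^+)^{-|J|}\leq L(Ln^{-\alpha})^{|J|}\leq n^{-\beta|J|}.$$
So $Z$ is spread over $X$.

For the other direction, fix $j\in[q]$. Given $X^+_{-j}$, the tuple $Z$ has at most $d(X^+_{-j})^q$ possible values. Hence $\pi(Z\mid X^+_{-j})\geq L^{-1}d(X^+_{-j})^{-q}$ with probability at least $1-1/L$. Since $x_j$ is uniform in $U$ and independent of $X^+_{-j}$, Bayes' formula and (\ref{eqn:drc}) show that with high probability
$$\pi(x_j\mid Z,X^+_{-j})=\frac{|U|^{-1}d(X^+)^{-q}}{\pi(Z\mid X^+_{-j})}\leq \frac{L}{|U|}\left(\frac{d(X^+_{-j})}{d(X^+)}\right)^q\leq\frac{L^{q+2}}{np^{q+1}}\leq L^{q+2}n^{-\alpha}.$$
In the last step we used $q+1\leq R$. Applying (\ref{eqn:conditioning}) once for each $j\in J$, we obtain that with high probability
$$\pi(X_J\mid Z)=\prod_{j\in J}\pi(x_j\mid Z,X_{J\cap[j-1]})\leq (L^{q+3}n^{-\alpha})^{|J|}\leq n^{-\beta|J|}.$$
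So $X$ is spread over $Z$.
\end{proof}

\subsection{Bounding the information carried by the walk}

Let $A_0,A_1,\dots,A_k$ be the Markov chain on $V^q$ in which $(A_i,A_{i+1})$ has the law of $(X,Z)$ for even $i$, and the law of $(Z,X)$ for odd $i$. Consecutive tuples are completely joined in $G$, and each tuple is spread over each of its neighbours in the chain.

\begin{lemma} \label{lemma:distinct}
With high probability, the $(k+1)q$ vertices in $A_0,\dots,A_k$ are distinct.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:spread} takes care of repetitions inside one tuple. Now let $i\geq 1$ and let $y$ be a fixed coordinate of $A_i$. With high probability $\pi(y\mid A_{i-1})\leq n^{-\beta}$. By the Markov property, the probability that this inequality holds and $y$ is one of the at most $kq$ vertices in $A_0,\dots,A_{i-1}$ is at most $kqn^{-\beta}=o(1)$.
\end{proof}

The next lemma is the reason for introducing the $R-q$ extra coordinates.

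\begin{lemma} \label{lemma:decay}
For $j\in\{0,k\}$ and $0\leq i\leq k$,
$$I(A_i;A_j)\leq q\,(q/R)^{\lfloor |i-j|/2\rfloor}\ln n.$$
\end{lemma}

\begin{proof}
Write $W=A_j$. For $i=j$ we have $I(W;W)=H(W)\leq q\ln n$. Let $i\neq j$, and let $i'\in\{i-1,i+1\}$ be the index which is closer to $j$. Then $A_i$ and $W$ are conditionally independent given $A_{i'}$, so $I(A_i;W)\leq I(A_{i'};W)$. Among any $m$ consecutive integers at least $\lfloor m/2\rfloor$ are even, so it suffices to prove that
\begin{equation}
I(A_i;W)\leq \frac qR\, I(A_{i'};W)\qquad\text{when $i$ is even.} \label{eqn:contraction}
\end{equation}

For even $i$, the pair $(A_i,A_{i'})$ has the law of $(X,Z)$. We may therefore generate $(W,A_{i'},A_i)$ as follows. First sample $(W,A_{i'})$. Then sample $X^+=(x_1,\dots,x_R)$ from its conditional law given $Z=A_{i'}$, with no further dependence on $W$, and let $A_i=(x_1,\dots,x_q)$. The vertices $x_1,\dots,x_R$ are independent and uniform in $U$, and the law of $(X^+,W)$ is unchanged by permuting them. For $m\in[R]$, let
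$$c_m=I(x_m;W\mid x_1,\dots,x_{m-1})=\ln|U|-H(x_m\mid x_1,\dots,x_{m-1},W).$$
By symmetry, and since conditioning does not increase entropy,
$$H(x_{m+1}\mid x_1,\dots,x_m,W)\leq H(x_{m+1}\mid x_2,\dots,x_m,W)=H(x_m\mid x_1,\dots,x_{m-1},W).$$
Thus $c_1\leq\dots\leq c_R$. The chain rule and the data processing inequality now give
$$I(A_i;W)=\sum_{m=1}^q c_m\leq \frac qR\sum_{m=1}^R c_m=\frac qR\, I(X^+;W)\leq \frac qR\, I(A_{i'};W),$$
which is (\ref{eqn:contraction}).
\end{proof}

\subsection{Counting the vertices which are located by the ends} \label{subsec:finish}

We first show that confining coordinates of a spread tuple to a set of bounded size takes about $\beta\ln n$ units of information per coordinate. This holds even if it is not known in advance which coordinates will be confined.

\begin{lemma} \label{lemma:locate}
Let $Y'\in V^q$ be spread over $Y$. Let $W$ be a random variable, and let $B\subset V$ be a set of size $O(1)$ which is determined by $W$. If $M$ is the number of coordinates of $Y'$ which lie in $B$, then
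$$I(Y';W\mid Y)\geq (\beta\,\EE M-o(1))\ln n.$$
\end{lemma}

\begin{proof}
Let $J\subset[q]$ be the random set of coordinates of $Y'$ which lie in $B$, and let $S=(J,Y'_J)$. Given $W$, there are at most $(|B|+1)^q$ possible values of $S$. Given $Y'$, there are at most $2^q$. Hence
\begin{align*}
I(Y';W\mid Y)&\geq I(Y';W,S\mid Y)-H(S\mid W,Y)\\
&\geq I(Y';S\mid Y)-O(1)\\
&=H(S\mid Y)-H(S\mid Y',Y)-O(1)=H(S\mid Y)-O(1).
\end{align*}
For each fixed $J_0\subset [q]$, we have $\pi(S\mid Y)\leq\pi(Y'_{J_0}\mid Y)$ on the event $J=J_0$. So by (\ref{eqn:spread}), $-\ln\pi(S\mid Y)\geq \beta M\ln n$ with high probability. As $-\ln\pi(S\mid Y)\geq 0$ and $M\leq q$ always hold, taking expectations gives $H(S\mid Y)\geq(\beta\,\EE M-o(1))\ln n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduced}]
Suppose that $G$ is $\theta_{k,t}[r]$-free. For each pair $a,a'\in V^q$ with $2q$ distinct entries, fix a maximal collection of internally disjoint copies of $P_k[r]$ whose end classes are the first $r$ entries of $a$ and the first $r$ entries of $a'$. It has fewer than $t$ members. Let $B(a,a')$ be the set of their inner vertices, so that $|B(a,a')|\leq tkr$. For all other pairs, let $B(a,a')=\emptyset$.

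For $1\leq i\leq k-1$, let $M_i$ be the number of coordinates of $A_i$ which lie in $B(A_0,A_k)$. If all vertices of the walk are distinct, then $M_i\geq q-r+1$ for some $i$. Indeed, otherwise each inner tuple would have $r$ vertices outside $B(A_0,A_k)$, and these would give a copy of $P_k[r]$ contradicting maximality. By Lemma \ref{lemma:distinct},
\begin{equation}
\sum_{i=1}^{k-1}\EE M_i\geq q-r+1-o(1). \label{eqn:many}
\end{equation}

Let $h=\lfloor k/2\rfloor$. For $1\leq i\leq h$, apply Lemma \ref{lemma:locate} with $Y=A_{i-1}$, $Y'=A_i$ and $W=(A_0,A_k)$. Using the Markov property twice, we get
\begin{align*}
(\beta\,\EE M_i-o(1))\ln n&\leq I(A_i;A_0,A_k\mid A_{i-1})=I(A_i;A_k\mid A_{i-1})\\
&=I(A_i;A_k)-I(A_{i-1};A_k).
\end{align*}
For $h<i\leq k-1$, the same argument with $Y=A_{i+1}$ gives
$$(\beta\,\EE M_i-o(1))\ln n\leq I(A_i;A_0)-I(A_{i+1};A_0).$$
Both sums telescope, so
$$\Big(\beta\sum_{i=1}^{k-1}\EE M_i-o(1)\Big)\ln n\leq I(A_h;A_k)+I(A_{h+1};A_0)\leq 2q\,(q/R)^{\lfloor k/4\rfloor}\ln n.$$
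The last inequality follows from Lemma \ref{lemma:decay}, as $k-h$ and $h+1$ are both at least $k/2$. Together with (\ref{eqn:many}), this contradicts (\ref{eqn:beta}) when $n$ is large.
\end{proof}

\section{The proof of Theorem \ref{thm:hexagon}} \label{sec:hexagon}

Put $u=2r-\lceil r/t\rceil$, so that $r\leq u<2r$, and let $K=2r(t+1)$ be the number of vertices of $\theta_{3,t}[r]$. Every graph has a bipartite subgraph with at least half of its edges, so it is enough to prove the following.

\begin{theorem} \label{thm:hexreduced}
There is a constant $C=C(r,t)$ such that, for large $n$, every bipartite graph $G$ with $n$ vertices and average degree $pn$, where $p\geq Cn^{-\frac{2}{2r+u}}$, contains $\theta_{3,t}[r]$.
\end{theorem}

Throughout this section, $G$ is such a graph with $C\geq 1$, and we assume for a contradiction that it is $\theta_{3,t}[r]$-free. Since $u<2r$, we have $np^u\to\infty$.

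\subsection{Finding many blown-up paths with small codegrees}

The first lemma is the version for general $r$ of \cite[Lemma 2.3]{JMN20}, and it has the same proof.

\begin{lemma} \label{lemma:light}
For any two disjoint $r$-sets $A,B\subset V(G)$, there is a set $T$ of at most $rt$ vertices such that every $r$-set $W\subset N(B)\setminus(A\cup T)$ has $d(A\cup W)<K$.
\end{lemma}

\begin{proof}
Let $W_1,\dots,W_m$ be a maximal family of pairwise disjoint $r$-subsets of $N(B)\setminus A$ with $d(A\cup W_i)\geq K$. If $m\geq t$, then we can greedily choose $r$-sets $V_i\subset N(A\cup W_i)$ for $i\in[t]$ so that $A,B,W_1,\dots,W_t,V_1,\dots,V_t$ are pairwise disjoint. The blown-up paths $A,V_i,W_i,B$ then form a copy of $\theta_{3,t}[r]$. So $m<t$, and we can take $T=W_1\cup\dots\cup W_m$.
\end{proof}

Call a quadruple $(X,Y,Z,W)$ of pairwise disjoint vertex sets a \emph{good path} if the following hold.
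\begin{enumerate}
\item $|X|=|W|=r$ and $|Y|=|Z|=u$.
\item Each of the pairs $(X,Y)$, $(Y,Z)$ and $(Z,W)$ is completely joined in $G$.
\item $d(Y'\cup W)<K$ and $d(Z'\cup X)<K$ for all $r$-sets $Y'\subset Y$ and $Z'\subset Z$. \label{prop:light}
\end{enumerate}

\begin{lemma} \label{lemma:goodpaths}
For large $n$, there are at least $cCn^{2r}$ good paths, where $c>0$ depends only on $r$ and $t$.
\end{lemma}

\begin{proof}
All constants below are positive and depend only on $r$ and $t$. The sum of $d(Y)$ over all $u$-sets $Y$ equals $\sum_v\binom{d(v)}{u}$, so by convexity the average of $d(Y)$ is at least $(1-o(1))np^u$. This tends to infinity. By convexity again, the number $\sum_Y\binom{d(Y)}{u}$ of ordered pairs $(Y,Z)$ of completely joined $u$-sets is at least $c_1n^{2u}p^{u^2}$.

At most $n^u(\e np^u)^u$ of these pairs have $d(Y)\leq\e np^u$, and the same is true for $Z$. Taking $\e^u=c_1/4$, we are left with at least $\frac{c_1}{2}n^{2u}p^{u^2}$ pairs for which $d(Y)$ and $d(Z)$ both exceed $\e np^u$.

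Fix such a pair. Apply Lemma \ref{lemma:light} with $B$ a fixed $r$-subset of $Z$ and with $A$ running over the $r$-subsets of $Y$. We find that the condition on $W$ in property \ref{prop:light} holds for every $r$-set $W\subset N(Z)$ which avoids a certain set of $O(1)$ vertices. The same applies to $X\subset N(Y)$, and disjointness excludes only $O(1)$ further vertices. So $(Y,Z)$ extends to at least $c_2(np^u)^{2r}$ good paths. In total we get at least
$$cn^{2u}p^{u^2}(np^u)^{2r}=cn^{2r}\big(n^2p^{2r+u}\big)^u\geq cCn^{2r}$$
good paths.
\end{proof}

\subsection{Sharing out the kernel of a sunflower}

We use the sunflower lemma of Erd\H os and Rado \cite{ER60}: among any more than $m!(K-1)^m$ distinct sets of size $m$, there are $K$ whose pairwise intersections are all equal.

\begin{proof}[Proof of Theorem \ref{thm:hexreduced}]
By Lemma \ref{lemma:goodpaths}, there are sets $X$ and $W$ such that $(X,Y,Z,W)$ is a good path for at least $cC$ pairs $(Y,Z)$. As $G$ is bipartite, all these sets $Y$ lie in one part of $G$ and all these sets $Z$ lie in the other. If $C$ is large, the sunflower lemma applied to the sets $Y\cup Z$ gives distinct pairs $(Y_1,Z_1),\dots,(Y_K,Z_K)$ among them, and sets $Y^*$ and $Z^*$, such that
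$$Y_i\cap Y_j=Y^*\quad\text{and}\quad Z_i\cap Z_j=Z^*\qquad\text{for all }i\neq j.$$

We claim that $|Y^*|<r$ and $|Z^*|<r$. Suppose, say, that $Y^*$ contains an $r$-set $Y'$. Then every $Z_i$ lies in $N(Y'\cup W)$, which has fewer than $K$ elements by property \ref{prop:light}. The $K$ sets $Z_i\setminus Z^*$ are pairwise disjoint and of equal size, so they must be empty. In particular $|Z^*|=u\geq r$, and the same argument shows that the sets $Y_i\setminus Y^*$ are empty as well. This is impossible because the pairs $(Y_i,Z_i)$ are distinct, and the claim follows.

Let $s=|Y^*|\leq r-1$. Choose $t$ disjoint subsets of $Y^*$ of size $\lfloor s/t\rfloor$, and add the $i$th of them to $Y_i\setminus Y^*$. For $i\in[t]$, this gives pairwise disjoint subsets of the sets $Y_i$. As $s-\lfloor s/t\rfloor$ is non-decreasing in $s$, each of them has size
$$u-s+\lfloor s/t\rfloor\geq u-(r-1)+\left\lfloor\frac{r-1}{t}\right\rfloor=r.$$
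So there are pairwise disjoint $r$-sets $Y_i'\subset Y_i$ for $i\in[t]$. In the same way we get pairwise disjoint $r$-sets $Z_i'\subset Z_i$. The blown-up paths $X,Y_i',Z_i',W$ form a copy of $\theta_{3,t}[r]$, a contradiction.
\end{proof}

\section{Concluding remarks}

Our results do not give the exact exponent of Conjecture \ref{con:theta} in any new case. Theorem \ref{thm:main} falls short of it in two ways. The factor $\ln k$ appears because Lemma \ref{lemma:decay} removes a fixed proportion of the remaining information at every second step, rather than a fixed amount. The denominator is $r+1$ instead of $r$ because the walk needs at least one extra coordinate. The second loss is the larger one when $r$ is much smaller than $k/\ln k$, and for fixed $r$ and large $k$ the bound of Janzer \cite{Jan20} on $\ex(n,C_{2k}[r])$ remains better than ours. A natural intermediate goal is to prove that $\ex(n,C_{2k}[r])=O(n^{2-\frac1r+\frac{C}{rk}})$ with an absolute constant $C$.

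For the hexagon, the loss in Theorem \ref{thm:hexagon} comes entirely from widening the inner classes from $r$ to $\lfloor 3r/2\rfloor$. With $u=r$, the count in Lemma \ref{lemma:goodpaths} works at exactly the conjectured density. It would be interesting to prove the conjecture asymptotically in $r$, that is, to show that $\ex(n,C_6[r])=O(n^{2-\frac{2/3-\e}{r}})$ for every $\e>0$ and all sufficiently large $r$.

\end{document}
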